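\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Gin}{Gin}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N_{\CC}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}

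\begin{document}

\title{Local eigenvalue statistics of empirical autocovariance matrices\\
of high dimensional stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take the empirical autocovariance matrix, at a non-zero lag, of a complex
Gaussian stationary series whose dimension is proportional to the sample size.
Bose and Hachem described its spectrum at the global scale. We describe it at
the scale of the individual eigenvalues. If the spectral density is bounded above
and below, the rescaled eigenvalues converge to the Ginibre point process around
all points of the plane outside a set of vanishing area. The result holds more
generally for $XAX^*$, where $X$ is an arbitrary bounded matrix plus Gaussian
noise and $A$ is a bounded matrix that stays away from the multiples of Hermitian
matrices. We also show that the limit spectral measure has a locally bounded
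density off the origin. The proof uses neither a local law nor a bound on the
smallest singular value. It moves one eigenvalue at a time and identifies the
limit from its Palm measure.
\end{abstract}

\section{Background, assumptions and results}

\subsection{Background}

Let $(\bs x_k)_k$ be a $\CC^N$-valued time series observed at times
$0,\dots,n-1$, where $n=n_N$ and $N/n\to c\in(0,\infty)$. Put
$X=n^{-1/2}[\bs x_0\cdots\bs x_{n-1}]$. The empirical autocovariance matrix at a
fixed lag $L\ge1$ is
\[
\widehat R_L=\frac1n\sum_\ell \bs x_{\ell+L}\bs x_\ell^*=XAX^* .
\]
The sum may stop at $\ell=n-1-L$, or run up to $n-1$ with indices read modulo
$n$. In both cases we call $A$ a \emph{lag matrix}. More generally, for
$A\in\CC^{n\times n}$, let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of
$M=XAX^*$, and let $\mu_N=N^{-1}\sum_i\delta_{\lambda_i}$.

For white noise, the limit of $\mu_N$ was computed in \cite{NT} and established
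in \cite{BH1,YY}. Bose and Hachem \cite{BH2} obtained a deterministic equivalent
of $\mu_N$ for Gaussian stationary processes, with a view to graphical tests based
on plots of the eigenvalues. They left the finer description of this measure open.
Global laws are now also available for polynomials in independent random matrices
\cite{CKMYZ,Han1}. These results do not describe how the eigenvalues are arranged
at the scale $N^{-1/2}$ of their spacing.

At this scale one expects the Ginibre point process. For matrices with independent
entries, this was proved by Tao and Vu \cite{TV} under moment matching, and by
Maltsev and Osman \cite{MO} without it. See \cite{DY,Osm} for real matrices,
\cite{Zh,ASS} for deformed Ginibre matrices and \cite{Han2} for Gaussian band
matrices. The proofs that avoid moment matching exploit an additive Gaussian
component. The matrix $M$ is quadratic in the data, and when $n\le N$ it does not
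even have a density. Its local statistics are known for the exactly solvable
non-Hermitian Wishart ensembles \cite{Osb,BN}. To our knowledge they are not known
for $\widehat R_L$, even for Gaussian white noise. We address three questions.
\begin{itemize}
\item Does the limit of $\mu_N$ have a density?
\item What is the local law of the eigenvalues, and how does it depend on the
process?
\item Can this law be read off a single sample?
\end{itemize}

\subsection{Assumptions}

The data are required to contain some Gaussian noise, at any fixed level.

\begin{assumption}\label{aX}
$X=X_0+\sigma G$, where $\sigma>0$ is fixed, $G$ has independent $\cN(0,1/n)$
entries, $X_0$ is independent of $G$, and $\PP[\|X_0\|\le C]\to1$ for some $C$.
\end{assumption}

If $A$ is a multiple of a Hermitian matrix, the eigenvalues lie on a line. The next
assumption keeps $A$ away from this case.

\begin{assumption}\label{aA}
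$A$ is deterministic, $\sup_N\|A\|<\infty$, and
$\liminf_N n^{-1}(\tr AA^*-|\tr A^2|)>0$.
\end{assumption}

The last assumption serves to name the local intensity.

\begin{assumption}\label{amu}
$\mu_N$ converges weakly, in probability, to a deterministic measure $\mu$.
\end{assumption}

For deterministic $X_0$ it always holds along subsequences
(Section~\ref{s-cor}). Examples are given in Section~\ref{s-ex}.

\subsection{Results}

\begin{theorem}\label{t-dens}
Under Assumptions~\ref{aX}--\ref{amu},
$\mu=\mu(\{0\})\delta_0+\rho(z)\,dz$, where $\rho$ is locally bounded on
$\CC^*=\CC\setminus\{0\}$. If $A$ is a lag matrix, then $\mu(\{0\})=(1-1/c)_+$.
\end{theorem}

Let $\Gin_\rho$ be the Ginibre process of intensity $\rho$, that is, the
determinantal process with kernel
$\rho\exp(\pi\rho(x\bar x'-|x|^2/2-|x'|^2/2))$. Let $\Gin_\rho^!$ be its reduced
Palm version at the origin. Both are empty if $\rho=0$. The spectrum seen from a
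point $z$, and from an eigenvalue $\lambda_i$, is
\[
\Lambda_N(z)=\sum_j\delta_{\sqrt N(\lambda_j-z)},\qquad
\Lambda_N^i=\sum_{j\ne i}\delta_{\sqrt N(\lambda_j-\lambda_i)} .
\]
The following is our main result.

\begin{theorem}\label{t-main}
Let Assumptions~\ref{aX}--\ref{amu} hold, and let $F$ be a bounded continuous real
function on the space of point configurations.
\begin{enumerate}
\item[(i)] For every compact set $\mathcal K\subset\CC$,
\[
\int_{\mathcal K}\bigl|\EE F(\Lambda_N(z))-\EE F(\Gin_{\rho(z)})\bigr|\,dz
\longrightarrow0 .
\]
\item[(ii)] For every $\varphi\in C_c(\CC^*)$, in probability,
\[
\frac1N\sum_i\varphi(\lambda_i)F(\Lambda_N^i)\longrightarrow
\int\varphi(z)\,\EE F(\Gin^!_{\rho(z)})\,\rho(z)\,dz .
\]
\end{enumerate}
\end{theorem}

Thus the process influences the local statistics only through $\rho(z)$. No
regularity of $\rho$ and no bulk condition are assumed. The intensity disappears
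from scale invariant statistics, such as the spacing ratios of \cite{SRP}.

\begin{corollary}\label{c-ratio}
Let only Assumption~\ref{aX} hold. For a non-zero eigenvalue $\lambda$ of
$\widehat R_L$, let $\lambda'$ and $\lambda''$ be the nearest and the second
nearest of the other eigenvalues. The empirical distribution of the ratios
$(\lambda'-\lambda)/(\lambda''-\lambda)$ converges weakly, in probability, to the
law of $x'/x''$, where $x'$ and $x''$ are the nearest and the second nearest points
of $\Gin_1^!$ to the origin.
\end{corollary}

\begin{remark}
The convergence in Theorem~\ref{t-main}(i) is in law, and in measure with respect
to $z$. We do not prove it at each fixed $z$, and we do not treat the edge of the
spectrum, real data, or data without a Gaussian component.
\end{remark}

The limit is identified through a general proposition. Let $\vartheta_x$ denote
translation by $-x$. We allow an auxiliary variable $Y$ in a compact metric space
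on which the translations act continuously. The symbol $\EE^!$ refers to the reduced
Palm law, under which $\Lambda'$ is the configuration without its point at the
origin.

\begin{proposition}\label{p-gin}
Let $(\Lambda,Y)$ be jointly stationary, $\Lambda$ being a point process on $\CC$
with intensity $\varrho\in(0,\infty)$. Suppose that, on an extension of the reduced
Palm space, there is a random entire function $f$ with $f(0)=1$ and zero
configuration $\Lambda'$, such that for all $x\in\CC$ and all measurable $F\ge0$,
\begin{equation}\label{quasi}
\EE^!\bigl[F(\vartheta_x\Lambda',\vartheta_xY)\,|f(x)|^2e^{-\pi\varrho|x|^2}\bigr]
\le\EE^!F(\Lambda',Y).
\end{equation}
Then $\Lambda$ has the law of $\Gin_\varrho$ and is independent of $Y$.
\end{proposition}

The quasi-invariance of the Palm measures of the Ginibre process is due to Osada
and Shirai \cite{OS}, and its conditional laws are studied in \cite{GP,BQ}.
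Proposition~\ref{p-gin} goes in the converse direction. Its last step is Berman's
argument \cite{Ber}: a pointwise upper bound on a Bergman kernel that is saturated
on average determines the kernel. Related density bounds appear in \cite{LRY}, and
other characterizations of random matrix point processes in \cite{BHu,BL}. Our
Kac--Rice formula is a version of the partial Schur decomposition of \cite{EKS,MO},
see also \cite{Han2}.

Section~\ref{s-ex} contains the examples. Section~\ref{s-vec} studies the
eigenvectors and proves Theorem~\ref{t-dens}. Section~\ref{s-loc} proves
Proposition~\ref{p-gin}, Theorem~\ref{t-main} and Corollary~\ref{c-ratio}.

\subsection*{Notation}
Configurations are locally finite counting measures with the vague topology, and
$\mathcal Z(f)$ is the zero configuration of $f$. We write $B_R$ for the centered
disk of radius $R$, $\partial,\bar\partial$ for the Wirtinger derivatives, $\Pi_v$
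for the orthogonal projection onto $v^\perp$, and $\Re A=(A+A^*)/2$. We put
$d=n+N$, and $E_1,E_2$ are the projections onto the two factors of
$\CC^d=\CC^n\times\CC^N$. Positive constants $C,\kappa$ do not depend on $N$ and may
change from line to line.

\section{Examples where Assumptions~\ref{aX}--\ref{amu} are satisfied}\label{s-ex}

\noindent(i) A lag matrix satisfies $\tr A^2=0$ and $\tr AA^*\ge n-L$ when $n>2L$,
so Assumption~\ref{aA} holds. It also holds for every fixed non-trivial linear
combination of lag matrices with positive lags.

\medskip\noindent(ii) Let $(\bs x_k)$ be a centered circular Gaussian stationary
process whose spectral density satisfies
$\sigma^2I\le S^{(N)}(e^{i\theta})\le CI$. The covariance of the vectorized matrix
$X$ lies between $\sigma^2I/n$ and $CI/n$. Hence $X$ has the law of $X_0+\sigma G$,
with $X_0$ Gaussian of covariance at most $CI/n$, and a net argument bounds
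$\|X_0\|$. So Assumption~\ref{aX} holds and Corollary~\ref{c-ratio} applies. This
covers moving averages $\sum_{\ell\ge0}A_\ell\bs\xi_{k-\ell}$ of standard Gaussian
white noise with $A_0=I$ and $\sup_N\sum_{\ell\ge1}\|A_\ell\|<1$, and first order
autoregressions whose coefficient has norm bounded away from one. The coefficients
need not commute. If the $S^{(N)}$ are also equicontinuous and the sum is taken
modulo $n$, then \cite[Theorem~8]{BH2} gives Assumption~\ref{amu} along
subsequences, $\mu$ being a limit point of the deterministic equivalent found there.

\medskip\noindent(iii) Let $\bs x_k=\bs s_k+\sigma\bs\xi_k$, where $(\bs\xi_k)$ is
standard complex Gaussian white noise independent of $(\bs s_k)$. Assumption~\ref{aX}
holds as soon as $\|[\bs s_0\cdots\bs s_{n-1}]\|\le C\sqrt n$ with probability tending
to one. The signal may be non-Gaussian, nonlinear or non-stationary.

\section{The eigenvectors: Proof of Theorem~\ref{t-dens}}\label{s-vec}

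\subsection{Outline of the proofs}

Mark one eigenvalue $z$. The Kac--Rice formula writes the law of the marked spectrum
as the product of an explicit weight, depending on the eigenvector, and of
$\prod_j|z-\lambda_j|^2$, taken over the other eigenvalues. We shall move $z$ by
$x/\sqrt n$ through a linear change of the eigenvector. This barely affects the
other eigenvalues (Section~\ref{s-stab}), and it multiplies the density by a factor
$|f(x)|^2e^{-\kappa|x|^2}$ with $f$ entire (Section~\ref{s-move}).
Proposition~\ref{p-gin} then applies, provided that $\kappa$ is exactly $\pi$ times
the intensity. Most linear changes give a larger $\kappa$. The present section
finds the right one, by showing that the eigenvectors solve a variational problem
whose value is the logarithmic potential of $\mu$.

We may assume that $\sigma=1$, after rescaling $X$ and $A$. It suffices to prove
the results along a subsequence of any given subsequence. Along a suitable one,
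the assumptions hold conditionally on $X_0$ almost surely. We therefore take
$X_0$ deterministic and bounded. It is convenient to normalize by $n$, so we set
\[
m=c\mu,\qquad V(z)=\int\log|z-\lambda|^2\,m(d\lambda),\qquad
V_\eta(z)=\int\log(|z-\lambda|^2+\eta^2)\,m(d\lambda).
\]
From now on $\Lambda_N(z)$ and $\Lambda_N^i$ are defined with $\sqrt n$ in place of
$\sqrt N$, and the expected intensity is $\varrho=c\rho$. We also use the
linearization
\begin{equation}\label{K}
K=K(z)=\begin{bmatrix}I_n&-X^*\\-XA&zI_N\end{bmatrix},\qquad \det K=\det(z-M).
\end{equation}
The following standard facts are discussed in the appendix.

\begin{lemma}\label{l-gauss}
Let $\bs g$ have independent $\cN(0,1/n)$ entries, and let $F$ be a polynomial of
degree at most $k$ in $(\bs g,\bar{\bs g})$.
\begin{enumerate}
\item[(a)] $\EE[|F|^2\mathbf 1_{\mathcal B}]\le3^k\,\PP[\mathcal B]^{1/2}\,\EE|F|^2$
for every event $\mathcal B$.
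\item[(b)] $\sum_j\EE(|\partial_jF|^2+|\bar\partial_jF|^2)\le kn\,\EE|F|^2$.
\item[(c)] If $F\ge0$ and $F\not\equiv0$, then $\EE(\log F-\log\EE F)^2\le C_k$.
\item[(d)] If $H$ is real and $l$-Lipschitz, then
$\EE e^{s(H(\bs g)-\EE H(\bs g))}\le e^{s^2l^2/n}$ for all real $s$.
\end{enumerate}
\end{lemma}

\subsection{A Kac--Rice formula}

For $\xi=(y,v)\in\CC^n\times\CC^N$, put
\[
u=Ay,\qquad r=y-X_0^*v,\qquad t=X_0u,\qquad a=\|v\|^2,\qquad b=\|u\|^2 .
\]
Let $\gamma(\xi)$ be the pair formed by the Gram matrices of $(u,r)$ and $(v,t)$.
It lies in the space $\cH$ of pairs of $2\times2$ Hermitian matrices, which carries
the trace inner product and the semidefinite order. We write $\|r\|^2$, $v^*t$, and
so on, for the corresponding entries of any $\gamma\in\cH$. When $a,b>0$, define
\[
z(\gamma)=\frac{r^*u+v^*t}{a},\qquad
h(\gamma)=\log a+c\log b+\frac{\|r\|^2}{a}+\frac{\|t\|^2-|v^*t|^2/a}{b}.
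\]
Let $h_N$ be $h$ with $N/n$ in place of $c$. Note that
$z(\xi):=z(\gamma(\xi))=y^*Ay/a$. Let $D_\xi(\zeta)=D_\xi(\zeta;G)$ be the
characteristic polynomial of $\Pi_vX\Pi_uA\Pi_uX^*\Pi_v$ acting on $v^\perp$. On
$\{0\le\log a\le1,\ z(\xi)\ne0\}$, consider the measure
\begin{equation}\label{Q}
\QQ_N(d\xi,dG)=\frac1{n^2}\Bigl(\frac n\pi\Bigr)^d\,\frac ba\,
e^{-nh_N(\gamma(\xi))}\,|D_\xi(z(\xi))|^2\,d\xi\,\PP(dG).
\end{equation}

\begin{lemma}\label{l-KR}
The non-zero eigenvalues of $M$ are almost surely simple. Let $v_i$ be an
eigenvector for $\lambda_i$ with uniform phase and with $\log\|v_i\|^2$ uniform on
$[0,1]$, and let $\xi_i=(X^*v_i,v_i)$. Then $z(\xi_i)=\lambda_i$ and, for $F\ge0$,
\[
\frac1n\,\EE\sum_{\lambda_i\ne0}F\Bigl(\xi_i,\sum_{j\ne i}\delta_{\lambda_j}\Bigr)
=\int F(\xi,\mathcal Z(D_\xi))\,d\QQ_N .
\]
\end{lemma}

\begin{proof}
Eigenlines are the zeros of the vector field $\Pi_vMv$ on $\CC P^{N-1}$. Take
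$\|v\|=1$ and $y=X^*v$, so that $\Pi_vMv=(\Pi_vX)u$. If $u\ne0$, this is a submersion
as a function of $\Pi_vX$. The derivative in $v$ at a zero is the compression of
$M-z$ to $v^\perp$, and its real Jacobian is the squared modulus of its determinant.
Sard's theorem gives the simplicity, and the coarea formula gives the Kac--Rice
formula.

The vector $y$ has density $(n/\pi)^ne^{-n\|r\|^2}$ and is independent of $\Pi_vX$.
Given $y$, the vector $\Pi_vXu$ has density
$(n/(\pi b))^{N-1}e^{-n\|\Pi_vt\|^2/b}$ at zero. Given that it vanishes, $\Pi_vX$ has
the law of $\Pi_vX\Pi_u$. It remains to multiply $(y,v)$ by $\sqrt a$ and a phase,
using $d\xi=\pi a^{d-1}\,da\,d[v]\,dy$, where $d[v]$ is the Fubini--Study volume.
\end{proof}

Pass to a subsequence along which the law of $\gamma(\xi)$ under $\QQ_N$ converges
vaguely on $\{z\ne0\}$ to a measure $\nu$. We call the points of its support
\emph{typical}. Outside a set of vanishing $\QQ_N$-mass we have $\|y\|\le C\|v\|$.
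Moreover $|z|a\le\|y\|\sqrt b$. Hence the typical points above a compact subset of
$\CC^*$ form a compact set on which $b$ is bounded below, and the image of $\nu$
under $z$ is $m|_{\CC^*}$. For a typical $\gamma_*$ we write
\[
z_*=z(\gamma_*),\qquad s_*=h(\gamma_*)-V(z_*).
\]
By Lemma~\ref{l-KR} and Assumption~\ref{amu}, for $z$ near $z_*$ we have
$n^{-1}\log|D_\xi(z)|^2\le V_\eta(z_*)+\eta$ outside a set of vanishing
$\QQ_N$-mass. So for each $\eps>0$ there is a neighborhood $O$ of $\gamma_*$ such
that, uniformly over the sets $S\subset\{\xi:\gamma(\xi)\in O\}$,
\begin{equation}\label{vol}
\QQ_N(\xi\in S)\le(n/\pi)^d\Vol(S)\,e^{-n(s_*-\eps)}+o(1).
\end{equation}
If $V(z_*)=-\infty$, this holds with any number in place of $s_*$. That is
impossible, since a ball has volume at most $(\pi/n)^de^{Cn}$. So $s_*$ is finite.

For a random vector in $\CC^d$ with differential entropy $\mathrm{Ent}(\xi)$, put
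$\cS(\xi)=n^{-1}(\mathrm{Ent}(\xi)+d\log(n/\pi))$. By \eqref{vol} and a diagonal
argument, there are sets $S_N$ such that, for $\xi_N$ uniform on $S_N$,
\begin{equation}\label{SN}
\sup_{\xi\in S_N}\|\gamma(\xi)-\gamma_*\|\to0,\qquad \liminf_N\cS(\xi_N)\ge s_* .
\end{equation}

\subsection{An entropy inequality}

We now show that the entropy in \eqref{SN} is the largest possible. For
$e=(e_1,e_2)\in(0,\infty)^2$ and $z\in\CC$, define
\[
h_e(\gamma,z)=\log(a+e_1)+c\log(b+e_2)+
\min\Bigl(\|B\|_{\rm HS}^2+\frac{\|w_1\|^2}{e_1}+\frac{\|w_2\|^2}{e_2}\Bigr),
\]
where the minimum is over $B,w_1,w_2$ with $B^*v+w_1=r$ and $Bu+w_2=zv-t$. By unitary
invariance it depends on the vectors only through $\gamma$. It is continuous and
grows at most linearly in $\gamma\ge0$. If $z=z(\gamma)$, the choice
$B=vr^*/a-(\Pi_vt)u^*/b$ and $w_1=w_2=0$ gives
\begin{equation}\label{he}
h_e(\gamma,z(\gamma))\le h(\gamma)+e_1/a+ce_2/b .
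\end{equation}
Put $L_N(z,\eta)=n^{-1}\EE\log\det(KK^*+\eta^2)$. The matrix $(z-M)^{-1}$ is a block
of $K^{-1}$. Weyl's inequalities between eigenvalues and singular values therefore
give $\det(KK^*+\eta^2)\ge\prod_i(|z-\lambda_i|^2+\eta^2)$, and so
\begin{equation}\label{weyl}
\liminf_NL_N(z,\eta)\ge V_\eta(z)\ge V(z).
\end{equation}

\begin{lemma}\label{l-ent}
Let $\xi_N$ be random vectors with $\EE\|\gamma(\xi_N)-\gamma\|\to0$, where
$a,b>0$ at $\gamma$. Then, for all $z$ and $e$,
\begin{equation}\label{ent}
\limsup_N\cS(\xi_N)\le h_e(\gamma,z)-V(z),\qquad
\limsup_N\cS(\xi_N)\le h(\gamma)-V(z(\gamma)).
\end{equation}
Moreover, if $\gamma_*$ is typical, then
\begin{equation}\label{weg}
\limsup_NL_N(z_*,\eta)\le V(z_*)+C\eta\qquad(\eta>0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cE=e_1E_1+e_2E_2$, and let $p$ be the density of $\cN(0,\cE/n)$. Then
\[
\int p(K\xi)\,e^{-n\eta\|\xi\|^2}d\xi=\det(KK^*+\eta\cE)^{-1}.
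\]
The logarithm of the right side is a $C\sqrt n$-Lipschitz function of $G$. By
Lemma~\ref{l-gauss}(d), the expectation of the right side is at most
$C\exp(-nL_N(z,\eta'))$, where $\eta'^2=\eta\min(e_1,e_2)$.

On the other hand, $K\xi=(r-G^*v,\,zv-t-Gu)$. Thus $\EE p(K\xi)$ is the density at
$(r,zv-t)$ of the Gaussian vector $(G^*v,Gu)+\cN(0,\cE/n)$. Its exponent is $-n$
times the minimum in the definition of $h_e$. The determinant of its covariance is at
most the product of those of the two diagonal blocks. Hence
$\EE p(K\xi)\ge(n/\pi)^de^{-nh_e(\gamma(\xi),z)}$, with $c$ replaced by $N/n$. The
inequality $\log\int e^H\ge\EE H(\xi_N)+\mathrm{Ent}(\xi_N)$ now gives
\[
\cS(\xi_N)+L_N(z,\eta')\le h_e(\gamma,z)+C\eta+o(1).
\]
Use \eqref{weyl} and let $\eta\to0$ to get the first bound in \eqref{ent}. The second
follows from \eqref{he}. For \eqref{weg}, take $\xi_N$ from \eqref{SN} and
$e_1=e_2=\eta$.
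\end{proof}

\subsection{Proof of Theorem~\ref{t-dens}}

Let $z_*$ lie in the support of $m$ and in a fixed compact subset of $\CC^*$. Choose a
typical $\gamma_*$ above it. The constants below are uniform in $z_*$. For
$\delta\in\CC$, put $A_\delta=\Re(\bar\delta A)$ and
$T_\delta(y,v)=(y+A_\delta y,v)$. Then $\gamma(T_\delta\xi)$ is a quadratic polynomial
in $(\delta,\bar\delta)$ whose coefficients are bounded on $S_N$. Keep a fraction
$e^{-o(n)}$ of $S_N$ and pass to a subsequence. We may then assume that it converges
uniformly on $S_N$ to a polynomial $\gamma(\delta)$, and \eqref{SN} still holds.

Let $|\beta|=1$. By Assumption~\ref{aA}, $\tr A_\beta^2\ge\kappa n$. So $A_\beta$ has
at least $\kappa n$ eigenvalues of modulus at least $\kappa$, and
\[
(n/\pi)^d\Vol\{\|\xi\|\le C,\ \|A_\beta y\|^2\le\eps\}\le e^{n(C+\kappa\log\eps)} .
\]
Since $s_*\ge-C$, the limit of $\|A_\beta y\|^2$ on $S_N$ is at least $\kappa$. The
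derivative of $\Re(\bar\beta z(T_\delta\xi))$ at $\delta=0$ in the direction $\beta$ is
$2\|A_\beta y\|^2/a$. Hence $\delta\mapsto z(\gamma(\delta))$ is a local
diffeomorphism, with uniform bounds. Applying \eqref{ent} to $T_\delta\xi_N$, we get
\[
V(z(\gamma(\delta)))\le h(\gamma(\delta))-s_*+C|\delta|^2+l(\delta),
\]
where $l$ is the limit, along a subsequence, of the linear part of
$-n^{-1}\log|\det T_\delta|^2$. Equality holds at $\delta=0$. Thus, near $z_*$, the
function $V(z)-V(z_*)$ is at most a linear function of $z-z_*$ plus $C|z-z_*|^2$.
Averaging over circles gives $m(z_*+B_s)\le Cs^2$ for small $s$. This proves the first
assertion.

Now let $A$ be a lag matrix. The rank of $M$ is at most $n$, so
$\mu(\{0\})\ge(1-1/c)_+$. Let $k=\min(N,n-L)$, and let $F$ be the $k$th elementary
symmetric function of the eigenvalues. By the Cauchy--Binet formula, its part of top
degree in $G$ is $\sum_{I,J,J'}\det G_{IJ}\det A_{JJ'}\overline{\det G_{IJ'}}$.
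Projecting on the top Wiener chaos gives
$\EE|F|^2\ge(k!/n^k)^2\max|\det A_{JJ'}|^2\ge e^{-Cn}$. The conditional expectation of
$|F|^2$ given the first $j$ rows has degree at most four in row $j$. Using
Lemma~\ref{l-gauss}(c) row by row, we get $\EE\log|F|\ge-Cn$. If
$\mu(\{0\})>(1-1/c)_+$, then $n^{-1}\log|F|\to-\infty$ in probability, while
$n^{-1}\log|F|\le C+C\log_+\|X\|$. This is a contradiction. \qed

\medskip
By the Calder\'on--Zygmund estimates, $V\in W^{2,p}_{\rm loc}(\CC^*)$ for all
$p<\infty$. Consequently $V$ is $C^1$ on $\CC^*$, and $g=\partial V$ is differentiable
almost everywhere, with $\bar\partial g=\pi\varrho$. If $g$ agrees with a smooth
function on a set, their derivatives agree almost everywhere on that set. See
\cite{GT,EG} for these facts.

\subsection{The covariance of a typical eigenvector}

For $P\in\cH$, define the Hermitian matrix $Q_P$ by
$\xi^*Q_P\xi=\ps{P,\gamma(\xi)}$. If $P>0$, then $Q_P\ge\kappa I$. View $X_0,A,E_1,E_2$
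as $d\times d$ matrices, and pass to a subsequence along which their joint
$*$-moments converge for $n^{-1}\tr$. The limits generate a von Neumann algebra with a
faithful trace $\tau$ of mass $1+c$. We keep the same letters for them. Define
\[
\ell(P)=-\tau(\log Q_P),\qquad \ps{H,\bar\gamma(P)}=\tau(Q_HQ_P^{-1})\quad(H\in\cH).
\]
On $\{P>0\}$ these functions are real analytic, $\bar\gamma=-\nabla\ell$, and
$\ps{P,\bar\gamma(P)}=1+c$. If $\zeta_N\sim\cN(0,Q_P^{-1}/n)$, then
$\gamma(\zeta_N)\to\bar\gamma(P)$ in $L^2$ and $\cS(\zeta_N)\to1+c+\ell(P)$. For a
typical $\gamma_*$, put
\[
P_*=\nabla(h-V\circ z)(\gamma_*).
\]

\begin{proposition}\label{p-reg}
For $\nu$-almost every $\gamma_*$, the following hold.
\begin{enumerate}
\item[(a)] $P_*>0$, $\gamma_*=\bar\gamma(P_*)$ and $s_*=1+c+\ell(P_*)$.
\item[(b)] There is a smooth map $\delta\mapsto P(\delta)$ near $0\in\CC$ such that
$P(0)=P_*$ and $z(\bar\gamma(P(\delta)))=z_*+\delta$, and such that
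$\phi(\delta)=h(\bar\gamma(P(\delta)))-\ell(P(\delta))$ satisfies
$\partial\bar\partial\phi(0)=\pi\varrho(z_*)$.
\item[(c)] $\int|z_*-\lambda|^{-2}m(d\lambda)=\infty$.
\end{enumerate}
\end{proposition}

We call such points \emph{regular}.

\begin{proof}
Item (c) holds when $z_*$ is a Lebesgue point of $\varrho$ with $\varrho(z_*)>0$. In
Steps 1--4 we use only \eqref{SN} and \eqref{ent}. Rescaling $\xi$ changes $h$ and $\cS$
by the same constant, so we may assume there that $a=1$.

\emph{Step 1: the form $P_*$.} Write $g=g(z_*)$, and evaluate the following at
$\gamma_*$:
\[
w=v^*t+\bar gb,\qquad k_1=r-gu,\qquad k_2=wv-t,\qquad
\alpha_1=1-\|k_1\|^2,\qquad b\alpha_2=c-\|k_2\|^2/b .
\]
Then
\begin{equation}\label{kk}
k_1^*u=z_*-w,\qquad k_2^*v=gb .
\end{equation}
Differentiating $h$ and $z$ and completing the squares, we get, for every $\xi'$,
\begin{equation}\label{Pstar}
\ps{P_*,\gamma(\xi')}=\|r'-gu'\|^2+b^{-1}\|wv'-t'\|^2+\alpha_2\|u'\|^2+\alpha_1\|v'\|^2 .
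\end{equation}
So $P_*\ge0$ if $\alpha_1,\alpha_2\ge0$, and $P_*>0$ if $\alpha_1,\alpha_2>0$.

\emph{Step 2: $\alpha_1,\alpha_2\ge0$.} In the definition of $h_e(\gamma_*,z')$, take
$w_1=e_1k_1$, $w_2=e_2k_2/b$ and $z'=z_*-e_1(z_*-w)+e_2\bar g$. By \eqref{kk}, the two
constraints on $B$ are compatible. They have a solution with
$\|B\|_{\rm HS}^2=\|r-e_1k_1\|^2+(1-e_2/b)^2\|\Pi_vt\|^2/b$. Since
$\|\Pi_vt\|^2=\|k_2\|^2-|g|^2b^2$, we obtain
\[
h_e(\gamma_*,z')\le h(\gamma_*)+e_1\bigl(\alpha_1-2\Re(g(z_*-w))\bigr)
+e_2(\alpha_2+2|g|^2)+o(\|e\|).
\]
Also $V(z')=V(z_*)+2\Re(g(z'-z_*))+o(\|e\|)$. By \eqref{SN} and \eqref{ent},
$e_1\alpha_1+e_2\alpha_2+o(\|e\|)\ge0$, which proves the claim.

\emph{Step 3: duality.} Let $P>0$. Comparing $\Vol(S_N)$ with
$\int e^{-n\xi^*Q_P\xi}d\xi$ gives $s_*\le\ell(P)+\ps{P,\gamma_*}$. By monotone
convergence this extends to $P\ge0$.

Next take $\zeta_N\sim\cN(0,Q_P^{-1}/n)$ independent of $\xi_N$. The vector
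$\sqrt{1-\eps}\,\xi_N+\sqrt\eps\,\zeta_N$ has limiting Gram matrices
$(1-\eps)\gamma_*+\eps\bar\gamma(P)$. By the Shannon--Stam inequality \cite{DCT}, its
entropy is at least $(1-\eps)\cS(\xi_N)+\eps\cS(\zeta_N)$. Apply \eqref{ent} and let
$\eps\to0$. This gives
\[
\ell(P)+\ps{P-P_*,\bar\gamma(P)}\le s_*-\ps{P_*,\gamma_*}.
\]
Letting $P$ decrease to $P_*$, we find that $P_*$ minimizes $\ell+\ps{\cdot,\gamma_*}$
on $\{P\ge0\}$, with minimum $s_*$. If $P_*>0$, this gives (a).

In general, differentiating in the non-negative directions shows that $Q=Q_{P_*}$ has an
inverse in $L^1(\tau)$ and that $\gamma_*\ge\bar\gamma(P_*)$. Differentiating along the
ray through $P_*$ gives $\ps{P_*,\gamma_*-\bar\gamma(P_*)}=0$. By \eqref{Pstar} and
the Cauchy--Schwarz inequality, the four quantities $\|k_1\|^2$, $\|k_2\|^2$, $k_1^*u$
and $k_2^*v$ take the same values at $\gamma_*$ and at $\bar\gamma(P_*)$.

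\emph{Step 4: the case $\alpha_1\alpha_2=0$ is $\nu$-negligible.} Since
$\bar\partial g=\pi\varrho$, the set $\{g=0\}$ is $m$-negligible. So assume
$g(z_*)\ne0$. Regard $y,v,u,k_1,k_2$ as linear maps of $\xi$, hence as elements of the
limit algebra. Let $\mathcal A$ be the column
$(k_1,k_2/\sqrt b,\sqrt{\alpha_2}\,u,\sqrt{\alpha_1}\,v)$. Then
$Q=\mathcal A^*\mathcal A$, and $\mathcal AQ^{-1}\mathcal A^*$ is a projection. By
Step 3, its first two diagonal blocks have traces $1-\alpha_1$ and $c-b\alpha_2$. So if
$\alpha_i=0$, the $i$th diagonal block equals $E_i$ and the other blocks of the $i$th
column vanish.

If $\alpha_2=0<\alpha_1$, then $gb=\tau(vQ^{-1}k_2^*)=0$, which is excluded. If
$\alpha_1=0<\alpha_2$, then $Z=Q^{-1}k_1^*$ satisfies $uZ=0$, $k_2Z=0$ and $k_1Z=E_1$.
Thus $z_*-w=\tau(uZ)=0$, so $w\ne0$. It follows in turn that $vZ=0$, $yZ=E_1$ and
$A=uZ=0$, contrary to Assumption~\ref{aA}.

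It remains to consider the set $\mathcal D$ of points $z$ with $g(z)\neq0$ above which
some typical point has $\alpha_1=\alpha_2=0$. Choose one such point for each
$z\in\mathcal D$. The map $\xi\mapsto(k_1,k_2)$ has an inverse in $L^2(\tau)$, and we put
\[
R=\begin{bmatrix}A&0\\0&I\end{bmatrix}
\begin{bmatrix}I-gA&-X_0^*\\-X_0A&w\end{bmatrix}^{-1}.
\]
By \eqref{kk} and Step 3,
\[
\tau(R_{11})=z-w,\quad \tau(R_{22})=g,\quad
\|R_{21}\|_2^2+b\|R_{22}\|_2^2\le1,\quad \|R_{11}\|_2^2+b\|R_{12}\|_2^2\le b .
\]
Since $g\ne0$, the number $\beta_0=1-\tau(R_{12}R_{21})$ is non-zero. Put
$\beta_i=\tau(R_{ii}^2)$ for $i=1,2$.

Use primes for a second point $z'\in\mathcal D$, and write $\Delta g=g'-g$, and so on.
The resolvent identity reads $R'-R=R'\diag(\Delta g,-\Delta w)R$. Take the traces of the
diagonal blocks. As $R'\to R$ in $L^2(\tau)$, we get
\[
(\beta_0+o(1))\Delta g=-(\beta_2+o(1))\Delta w,\qquad
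(\beta_0+o(1))\Delta w=\Delta z-(\beta_1+o(1))\Delta g .
\]
If $g$ is differentiable at $z$, it follows that
$(\beta_0^2-\beta_1\beta_2)\Delta g=-\beta_2\Delta z+o(|\Delta z|)$. The coefficient of
$\Delta g$ is non-zero, since otherwise $\beta_2=0$ and then $\beta_0=0$. Now cover
the separable space $L^2(\tau)$ by countably many small balls, and apply the Lebesgue
density theorem for outer measure to their preimages. For almost every
$z\in\mathcal D$, we can thus let $z'\to z$ from any direction with $R'\to R$. At such
a point the derivative of $g$ is complex linear. So $\varrho=0$ almost everywhere on
$\mathcal D$, and (a) is proved.

\emph{Step 5: proof of (b).} Consider the real analytic set
\[
\mathcal C=\bigl\{(P,\beta):\ P>0,\ \beta\in\CC,\
P=\nabla h(\bar\gamma(P))-2\Re\bigl(\beta\,\nabla z(\bar\gamma(P))\bigr)\bigr\}.
\]
It contains $(P_*,g(z_*))$ whenever (a) holds. Let $\Psi=h\circ\bar\gamma-\ell$. Since
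$\ps{P,\bar\gamma(P)}$ is constant, $d\ell=\ps{P,d\bar\gamma}$. Therefore
$d\Psi=2\Re(\beta\,dz)$ along $\mathcal C$.

An analytic set is a countable union of analytic manifolds \cite{BM}. By Sard's
theorem, almost every point of $\CC$ is a regular value of $z\circ\bar\gamma$ on all of
them. Cover the points at which this map is a submersion by countably many product
charts with connected fibers. In the $j$th chart, $\Psi=\phi_j(z)$ for a smooth function
$\phi_j$, and $\beta=\partial\phi_j(z)$. Almost everywhere on $\{g=\partial\phi_j\}$ we
have $\partial\bar\partial\phi_j=\bar\partial g=\pi\varrho$. So for $z_*$ outside a fixed
null set, a local section of the chart through $(P_*,g(z_*))$ gives (b).
\end{proof}

\section{Proofs regarding the local statistics}\label{s-loc}

\subsection{Stability of the other eigenvalues}\label{s-stab}

In this subsection $\|\cdot\|_2$ is the norm of $L^2(\PP(dG))$.

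\begin{proposition}\label{p-stab}
Let $\gamma_*$ be regular and $\eps>0$. There are neighborhoods $O$ of $\gamma_*$ and
$\mathcal U$ of $z_*$ such that the following holds for large $N$. If $\gamma$ maps the
segment $[\xi,\xi']$ into $O$, there are unitary matrices $U_1,U_2$, depending only on
$(\xi,\xi')$, such that for all $\zeta\in\mathcal U$,
\[
\|D_{\xi'}(\zeta;U_1GU_2^*)-D_\xi(\zeta;G)\|_2\le
\bigl(e^{\eps\sqrt n\|\xi'-\xi\|}-1\bigr)\|D_\xi(\zeta;G)\|_2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: singular values.} Put $\Theta_N(\eta)=n^{-1}\EE\tr(KK^*+\eta^2)^{-1}$ at
$z=z_*$. For $\eta<s$ we have
\[
L_N(z_*,s)-L_N(z_*,\eta)\le s^2\Theta_N(\eta),\qquad
\eta^2\Theta_N(\eta)\le L_N(z_*,2\eta)-L_N(z_*,\eta).
\]
By Proposition~\ref{p-reg}(c), $s^{-2}(V_s(z_*)-V(z_*))\to\infty$ as $s\to0$. Hence
\eqref{weyl} and \eqref{weg} give
\begin{equation}\label{Theta}
\lim_{\eta\to0}\liminf_N\Theta_N(\eta)=\infty,\qquad \limsup_N\Theta_N(\eta)\le C/\eta .
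\end{equation}

Now $D_\xi(\zeta)$ is the determinant of the matrix \eqref{K} built from the compressions
of $X$ and $A$ to $u^\perp$ and $v^\perp$. This is a model of the same kind, and it
differs from the original one by a bounded rank. In Steps 2--4, the letters $X,A,K,D$
refer to it. All the bounds are uniform in $u$, $v$ and $\zeta\in\mathcal U$.

\emph{Step 2: negligible events.} Let $F=p^*\adj(K)q$ with $p,q$ deterministic. It is a
polynomial in $G$ of degree at most $d$. It has degree at most two in any one row or
column of $G$, in any orthonormal bases. Call $\mathcal B$ \emph{negligible} if
$\EE[|F|^2\mathbf 1_{\mathcal B}]\le o(1)\EE|F|^2$ for all such $F$. By
Lemma~\ref{l-gauss}(a), this is the case if $\PP[\mathcal B]\le10^{-d}$. It is also the
case if $\mathcal B$ has conditional probability $o(1)$, uniformly, given all the rows
but one, or all the columns but one.

So we may assume that $\|X\|\le C$. For any fixed $\eta$ and $\mathcal U$ small enough,
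we may also assume that $n^{-1}\tr(KK^*+\eta^2)^{-1}$ is within $1$ of $\Theta_N(\eta)$.
Indeed, by Lemma~\ref{l-gauss}(d) this fails with probability at most $e^{-\kappa n^2}$.
Since $\zeta$ is bounded away from zero, every $\psi=(\psi_1,\psi_2)$ then satisfies
\begin{equation}\label{blocks}
\|\psi\|\le C(\|\psi_i\|+\|K^*\psi\|)\ \ (i=1,2),\qquad
\|\psi\|\le C\bigl(\min(\|A\psi_1\|,\|\psi_2\|)+\|K\psi\|\bigr).
\end{equation}

\emph{Step 3: delocalization.} We claim that for each deterministic unit vector $p$ and
each $\delta>0$, outside a negligible event,
\begin{equation}\label{deloc}
|p^*\psi|\le\delta\|\psi\|+C_\delta\|K\psi\|\qquad\text{for all }\psi .
\end{equation}
We may assume that $p$ lies in one of the two factors. If it lies in the second, put
$\bs g=G^*p$ and $\beta=p^*\psi_2$. If it lies in the first, put $\bs g=Gp$ and
$\beta=p^*A\psi_1$. In both cases $\bs g$ is a Gaussian vector in the other factor, say
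the $i$th. Let $\widetilde K$ be the matrix $\Pi_pK$ with $\bs g$ set to zero. It is
independent of $\bs g$, it differs from $K$ by a bounded rank, and
\[
\Pi_pK\psi=\widetilde K\psi-\beta\bs g .
\]
Apply $H^{1/2}$, where $H=(\widetilde K\widetilde K^*+\eta^2)^{-1}$. This gives
$|\beta|(\bs g^*H\bs g)^{1/2}\le\|\psi\|+\|K\psi\|/\eta$. By Chebyshev's inequality and
the first bound in \eqref{blocks}, outside a negligible event,
\[
\bs g^*H\bs g\ge n^{-1}\tr E_iH-1\ge\kappa\,\Theta_N(\eta)-C .
\]
By \eqref{Theta}, for every $\delta'>0$ we can choose $\eta$ so that
$|\beta|\le\delta'\|\psi\|+C_{\delta'}\|K\psi\|$. This proves \eqref{deloc} for $p$ in
the second factor.

For $p$ in the first factor, write
$p^*\psi=p^*K\psi+(X_0p)^*\psi_2+\bs g^*\psi$. Only the last term remains to be bounded.
Let $S$ be the spectral projection of $\widetilde K^*\widetilde K$ on $[0,\eta'^2]$. It
is independent of $\bs g$, and its rank is at most $C\eta'n$ by \eqref{Theta}. So
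$\|S\bs g\|^2\le C\eta'$ outside a negligible event, and
\[
|\bs g^*\psi|\le C\sqrt{\eta'}\,\|\psi\|+C\|\widetilde K\psi\|/\eta'
\le C\sqrt{\eta'}\,\|\psi\|+C(\|K\psi\|+|\beta|)/\eta' .
\]
Choose $\eta'$ small, and then $\delta'$ small. This proves \eqref{deloc}.

\emph{Step 4: the adjugate.} Let $q$ be a deterministic unit vector in one of the two
factors, and let $\psi=\adj(K)q$. Then $K\psi=Dq$. If $q$ is in the second factor, the
holomorphic gradient of $D$ in the row $q^*G$ is $-A\psi_1$. If $q$ is in the first
factor, the antiholomorphic gradient of $D$ in the column $Gq$ is $-\psi_2$. By
Lemma~\ref{l-gauss}(b), \eqref{blocks} and Step 2,
$\EE\|\psi\|^2\le Cn\,\EE|D|^2$. Combine this with \eqref{deloc}. For any $\delta>0$,
if $\mathcal U$ is small and $N$ is large, then
\begin{equation}\label{adj}
\|p^*\adj(K)q\|_2\le\delta\sqrt n\,\|D\|_2\qquad\text{for all unit vectors }p,q .
\end{equation}

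\emph{Step 5: interpolation.} Follow the segment from $\xi$ to $\xi'$. Put
$\hat u=u/\|u\|$ and $p=\Pi_u\dot u/\|u\|$. The unitary matrices solving
$\dot U_2=(p\hat u^*-\hat up^*)U_2$ transport $u^\perp$ along the segment. Define $U_1$
in the same way from $v$, and use $U_1GU_2^*$ as the Gaussian matrix.

In these moving frames the Gaussian part of the compressed model is constant. The
derivative of its mean has rank at most two and norm at most $C\|\xi'-\xi\|$. The
compression $A'=\Pi_uA\Pi_u$ has derivative
$-p\,\hat u^*A\Pi_u-\Pi_uA\hat u\,p^*$. Both $p$ and $\Pi_uA\hat u$ have the form
$\Pi_uAx$. Since $\Pi_uAy=0$,
\[
\Pi_uAx=A'\Bigl(x-\frac{u^*x}{u^*y}\,y\Bigr),\qquad |u^*y|=a|z(\xi)|\ge\kappa .
\]
So the derivative of $A'$ is $A'\Gamma$, where $\Gamma$ has rank at most two and norm at
most $C\|\xi'-\xi\|$. Its contribution to $\dot K$ is $(K-I)\diag(\Gamma,0)$.

Thus $\dot D=\tr(\adj(K)\dot K)$ is a combination of $D$ and of boundedly many terms as
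in \eqref{adj}, with coefficients $O(\|\xi'-\xi\|)$. Hence
$\|\dot D\|_2\le\eps\sqrt n\|\xi'-\xi\|\,\|D\|_2$, and Gr\"onwall's lemma concludes the
proof.
\end{proof}

\subsection{Moving one eigenvalue}\label{s-move}

Let $\eps_N:\CC\to[-1,1]$ be arbitrary deterministic measurable functions. Put
$Y_N(z)=\eps_N(z+\cdot/\sqrt n)$. This is an element of the unit ball of $L^\infty(\CC)$,
which we equip with the weak-$*$ topology and the action $\vartheta_xY=Y(x+\cdot)$. Under
$\QQ_N$, write $z=z(\xi)$, and let $\Lambda'$ be the zero configuration of
$D_\xi(z+\cdot/\sqrt n)$.

\begin{proposition}\label{p-move}
Along a subsequence, the law of $(z,\Lambda',Y_N(z))$ under $\QQ_N$ converges, weakly
over compact sets of values of $z\in\CC^*$, to a measure
$\varrho(z)dz\,\mathsf P^z(d\Lambda',dY)$. For $m$-almost every $z\neq0$, the law
$\mathsf P^z$ satisfies the hypothesis \eqref{quasi} with $\varrho=\varrho(z)$.
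\end{proposition}

\begin{proof}
\emph{Step 1: near a regular point.} Fix a regular $\gamma_*$ with $0<\log a<1$. With
$P(\delta)$ as in Proposition~\ref{p-reg}, define
\[
T_\delta=Q_{P(\delta)}^{-1/2}Q_{P_*}^{1/2},\qquad
Z_\xi(\delta)=z(T_\delta\xi)-z(\xi),\qquad
\Phi_\xi(\delta)=h_N(\gamma(T_\delta\xi))-\frac1n\log|\det T_\delta|^2 .
\]
The derivatives in $\delta$ of each order are bounded, uniformly in $N$ and in $\xi$ with
$\gamma(\xi)$ near $\gamma_*$. Moreover $T_\delta$ maps $\cN(0,Q_{P_*}^{-1}/n)$ to
$\cN(0,Q_{P(\delta)}^{-1}/n)$.

The first two derivatives of $\gamma(T_\delta\xi)$ at $\delta=0$ are finitely many
quadratic forms in $\xi$ with bounded matrices. Their means under
$\cN(0,Q_{P_*}^{-1}/n)$ converge to the derivatives of $\bar\gamma(P(\delta))$. They
deviate from these means by more than $\eps$ with probability at most
$e^{-\kappa\eps^2n}$. By Proposition~\ref{p-reg}(a), this Gaussian density is at least
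$(n/\pi)^de^{-n(s_*+\kappa\eps^2/2)}$ on $\{\gamma(\xi)\in O\}$, if the neighborhood $O$
is small and $N$ is large. So by \eqref{vol}, the deviating part of
$\{\gamma(\xi)\in O\}$ has vanishing $\QQ_N$-mass. On the remaining part, the first two
derivatives of $Z_\xi$ and $\Phi_\xi$ at zero are within $C\eps$ of those of
$\delta\mapsto\delta$ and of $\phi$.

For bounded $x$, take $\delta=x/\sqrt n$ and put $x'=\sqrt nZ_\xi(\delta)$. The map
$x\mapsto x'$ is $C\eps$-close to the identity in $C^1$. Expand $\Phi_\xi$ to second
order in the coordinate $Z_\xi$. This gives
\begin{equation}\label{taylor}
n\bigl(\Phi_\xi(\delta)-\Phi_\xi(0)\bigr)=2\Re H_\xi(x')+\kappa_\xi|x'|^2+o(1),\qquad
|\kappa_\xi-\pi\varrho(z_*)|\le C\eps ,
\end{equation}
where $H_\xi$ is a holomorphic polynomial of degree at most two with $H_\xi(0)=0$. We
need no information on $H_\xi$. Also $\|T_\delta\xi-\xi\|\le C|x|/\sqrt n$, so
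Proposition~\ref{p-stab} applies to the pair $(\xi,T_\delta\xi)$.

\emph{Step 2: patching.} Fix an integer $j$. By Lusin's theorem, there is a compact set
of regular points with $0<\log a<1$ that misses $\nu$-mass at most $1/j$ and on which
$\varrho\circ z$ is continuous. Around each of its points, choose a neighborhood in which
the errors in Step 1 and in Proposition~\ref{p-stab} are at most $1/j$ for arguments in
$B_j$. We also require that $\varrho\circ z$ vary by at most $1/j$ on the part of the
compact set in this neighborhood. From a finite cover, extract open sets with disjoint
closures, each contained in one neighborhood, that together miss mass at most $2/j$. On
each of them use the corresponding maps $T_\delta$. For large $N$ and $|x|\le j$, the
resulting map $\xi\mapsto T_{x/\sqrt n}\xi$ is injective, because it changes $\gamma$ by
$O(n^{-1/2})$.

Now let $j\to\infty$ slowly with $N$. We obtain sets $\cG_N$ of vectors $\xi$ on which
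all these errors are $o(1)$. Under $\QQ_N$ restricted to $\cG_N$, the pair
$(z,\kappa_\xi)$ converges in law to $(z,\pi\varrho(z))$, with $z$ distributed as
$m|_{\CC^*}$. In particular, the complement of $\cG_N$ has vanishing mass over compact
subsets of $\CC^*$.

\emph{Step 3: change of variables.} Fix $x$, and let $\xi'=T_{x/\sqrt n}\xi$ and
$G'=U_1GU_2^*$. Define the entire functions
\[
f=e^{-H_\xi}\,\frac{D_\xi(z+\cdot/\sqrt n;G)}{D_\xi(z;G)},\qquad
\widetilde f=e^{-H_\xi}\,\frac{D_{\xi'}(z+\cdot/\sqrt n;G')}{D_\xi(z;G)} .
\]
Then $f(0)=1$ and $\mathcal Z(f)=\Lambda'$. The denominator cancels against the factor
$|D_\xi(z)|^2$ in \eqref{Q}. So Proposition~\ref{p-stab} says that, uniformly for $x''$
bounded and $\xi\in\cG_N$,
\begin{equation}\label{close}
\EE_{\QQ_N}\bigl[|\widetilde f(x'')-f(x'')|^2\,\big|\,\xi\bigr]\le
o(1)\,\EE_{\QQ_N}\bigl[|f(x'')|^2\,\big|\,\xi\bigr].
\end{equation}
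Make the change of variables $(\xi,G)\mapsto(\xi',G')$ in \eqref{Q}. By \eqref{taylor},
for every $F\ge0$,
\begin{multline}\label{cov}
\int F(z,\Lambda',Y_N(z))\,d\QQ_N\\ \ge(1-o(1))\int_{\cG_N}
F\Bigl(z+\frac{x'}{\sqrt n},\vartheta_{x'}\mathcal Z(\widetilde f),
\vartheta_{x'}Y_N(z)\Bigr)|\widetilde f(x')|^2e^{-\kappa_\xi|x'|^2}d\QQ_N .
\end{multline}
Take $F=1$, use \eqref{close}, and integrate over $x$ in a disk. For every $R$ we get
\[
\int_{\cG_N}\int_{B_R}|f(x)|^2e^{-\kappa_\xi|x|^2}\,dx\,d\QQ_N\le C_R .
\]
Thus $f$ is tight in the space of entire functions. By \eqref{close} again,
$\widetilde f-f\to0$ locally uniformly, in measure.

Extract a subsequence along which $(z,\kappa_\xi,f,Y_N(z))$ converges in law. The limit
function satisfies $f(0)=1$, so the zero configurations converge by Hurwitz's theorem.
Apply Fatou's lemma to \eqref{cov}, with $F$ bounded, continuous and compactly supported
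in $z\in\CC^*$. After conditioning on $z$, we obtain \eqref{quasi} for $m$-almost every
$z$ and for $x$ in a countable dense set. Fatou's lemma extends it to all $x$.
\end{proof}

\subsection{Proof of Proposition~\ref{p-gin}}

By scaling, let $\varrho=1/\pi$. Put $\omega(x)=|f(x)|^2e^{-|x|^2}$.

\emph{Step 1: growth of $f$.} Taking $F=1$ in \eqref{quasi} gives
$\EE^!\log_+\omega(x)\le1$. For a lower bound, let $T(t)$ be the area of the intersection
of two unit disks whose centers are at distance $t$, divided by $\pi$. On $[0,2]$, the
function $q(t)=-T'(t)=(2/\pi)\sqrt{1-t^2/4}$ is a probability density with second moment
one. By Campbell's formula, the inequality $\EE\Lambda(B_s)^2\ge(\EE\Lambda(B_s))^2$ reads
\[
\EE^!\sum_{x\in\Lambda'}T(|x|/s)\ge s^2-1 .
\]
By Jensen's formula, the mean of $\log\omega$ on the circle of radius $s$ is
$J(s)=2\sum_{x\in\Lambda'}\log_+(s/|x|)-s^2$. Also
$\int_0^2\log_+(Rt/|x|)q(t)dt=\int_0^RT(|x|/s)\,ds/s$. Therefore
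\[
\EE^!\int_0^2J(Rt)q(t)\,dt\ge2\int_1^R(s^2-1)\frac{ds}s-R^2=-1-2\log R .
\]
The two bounds give $\EE^!\int_{B_R}|\log\omega|\le CR^2\log R$ for $R\ge2$. By the
Borel--Cantelli lemma along dyadic radii, almost surely,
\begin{equation}\label{bal}
\int_{B_R}\bigl|\log|f(x)|^2-|x|^2\bigr|\,dx=o(R^3).
\end{equation}

Two entire functions that satisfy \eqref{bal} and have the same zeros are proportional.
Indeed, the logarithm of the modulus of their ratio is harmonic with sublinear growth.
Property \eqref{bal} is preserved when $f$ is multiplied or divided by a linear factor,
and when it is replaced by $f(x+\cdot)e^{-\bar x\,\cdot}$. Thus the zero configuration
$\Xi$ of such a function determines a weight $\omega_\Xi(x)=|f(x)|^2e^{-|x|^2}$ up to a
constant, which we fix measurably. Moreover
\[
\omega_{\vartheta_{x'}\Xi}(x)\propto\omega_\Xi(x+x'),\qquad
\omega_{\Xi+\delta_{x'}}(x)\propto|x-x'|^2\omega_\Xi(x).
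\]

\emph{Step 2: conditional laws.} Let $\mathsf P_x$ be the reduced Palm law at $x$.
Translating \eqref{quasi} gives
$\omega_{\Lambda'}(x)\mathsf P_{x'}\ge\omega_{\Lambda'}(x')\mathsf P_x$ for all $x,x'$.
Exchanging $x$ and $x'$ shows that equality holds. So, under the reduced Campbell measure
restricted to $x\in B_R$, the point $x$ has conditional density proportional to
$\omega_{\Lambda'}$ given $(\Lambda',Y)$.

Condition on $Y$, on the restriction $\Xi$ of $\Lambda$ to the complement of $B_R$, and on
the number $k$ of points in $B_R$. If $k\ge1$, label these points $x_1,\dots,x_k$ at random.
Given the others, each $x_i$ has a density on $B_R$ proportional to
$\omega_\Xi(x_i)\prod_{j\ne i}|x_i-x_j|^2$. Resampling the points in turn shows that the
joint law has a density. The ratio of this density to
\[
\prod_{i<j}|x_i-x_j|^2\prod_i\omega_\Xi(x_i)
\]
does not depend on any one of the variables, so it is constant. Hence the conditional
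process is determinantal. Its kernel $K_R$ is the orthogonal projection in
$L^2(B_R,e^{-|x|^2}dx)$ onto a space of holomorphic functions, namely the polynomials of
degree less than $k$ multiplied by the function attached to $\Xi$. Put $K_R=0$ if $k=0$.

\emph{Step 3: saturation.} Let $\mathsf B_R$ be the projection onto all the holomorphic
functions in this space. Its kernel is
$\sum_j(x\bar x')^j/\int_{B_R}|\zeta|^{2j}e^{-|\zeta|^2}d\zeta$, which converges locally
uniformly to $e^{x\bar x'}/\pi$ as $R\to\infty$. The operator $\mathsf B_R-K_R$ is
non-negative. So the trace norm of its restriction to a fixed disk $B_s$ equals its trace,
whose expectation is
\[
\int_{B_s}\mathsf B_R(x,x)e^{-|x|^2}dx-\EE\Lambda(B_s)\longrightarrow0 .
\]
Thus $K_R$ converges to the Ginibre kernel locally in trace norm, in probability. Laplace
functionals of determinantal processes are Fredholm determinants, which are continuous
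for this norm. So the conditional law of $\Lambda$ given $Y$ is that of $\Gin_{1/\pi}$.
\qed

\subsection{Proof of Theorem~\ref{t-main}}

Put $\bar F(z)=\EE F(\Gin_{\varrho(z)})$ and $\Delta_N(z)=\EE F(\Lambda_N(z))-\bar F(z)$.
In Section~\ref{s-move}, take for $\eps_N$ the sign of $\Delta_N$. Draw $z$ according to
Lebesgue measure, independently of $G$. The mean number of points of $\Lambda_N(z)$ in a
disk is bounded after integration in $z$. So $(z,\Lambda_N(z),Y_N(z))$ converges in law
along a subsequence. For almost every $z$, the conditional limit $(\Lambda,Y)$ is
stationary.

Let $\varphi\in C_c(\CC^*)$, let $\chi\in C_c(\CC)$ be a probability density, and let $F_1$
be bounded and continuous. By Lemma~\ref{l-KR} and a change of variables,
\begin{multline*}
\int\varphi(z)\,\EE\sum_{x\in\Lambda_N(z)}\chi(x)\,
F_1\bigl(\vartheta_x(\Lambda_N(z)-\delta_x),\vartheta_xY_N(z)\bigr)\,dz\\
=\int\varphi(z)F_1(\Lambda',Y_N(z))\,d\QQ_N+o(1).
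\end{multline*}
The sums on the left are uniformly integrable. Indeed, the contribution of the sums with
more than $k$ terms is at most a constant times the $\QQ_N$-mass of the event that
$z$ is near the support of $\varphi$ and $\Lambda'$ has at least $k$ points in a fixed disk.
By Proposition~\ref{p-move}, this mass is small for large $k$. We can therefore pass to the
limit. For almost every $z$, the process $(\Lambda,Y)$ has intensity $\varrho(z)$ and, if
$\varrho(z)>0$, reduced Palm law $\mathsf P^z$. By Proposition~\ref{p-gin}, $\Lambda$ is
$\Gin_{\varrho(z)}$ and is independent of $Y$.

Now translate $z$ by $x/\sqrt n$ and average over $x\in B_1$. Translations are continuous
in $L^1$, so
\[
\int\varphi|\Delta_N|\,dz=\int\varphi(z)\,\EE\,\frac1\pi\int_{B_1}Y_N(z)(x)
\bigl(F(\vartheta_x\Lambda_N(z))-\bar F(z)\bigr)dx\,dz+o(1).
\]
The inner integral is a bounded continuous function of $(\Lambda_N(z),Y_N(z))$. By
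independence and stationarity, its limiting expectation is zero. This proves (i).

For (ii), put
$\Phi(\Lambda)=\sum_{x\in\Lambda}\chi(x)F(\vartheta_x(\Lambda-\delta_x))$. Then
\[
\frac1n\sum_i\varphi(\lambda_i)F(\Lambda_N^i)=\int\varphi(z)\Phi(\Lambda_N(z))\,dz+o(1),
\qquad \EE\Phi(\Gin_\varrho)=\varrho\,\EE F(\Gin^!_\varrho).
\]
By (i) and the uniform integrability above, the limit superior of the $L^1$ error in (ii)
is at most a constant times
\[
\int|\varphi(z)|\,\EE\bigl|\Phi(\Gin_{\varrho(z)})-\EE\Phi(\Gin_{\varrho(z)})\bigr|\,dz .
\]
Replace $\chi$ by $R^{-2}\chi(\cdot/R)$ and let $R\to\infty$. The Ginibre process is ergodic
\cite{Sos}, so this bound tends to zero. \qed

\subsection{Proof of Corollary~\ref{c-ratio}}\label{s-cor}

It suffices to treat every bounded deterministic sequence $X_0$, along a subsequence of any
given subsequence. For $z\ne0$, the function $|\det(z-M)|^2$ is a non-zero polynomial of
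degree at most four in each row of $G$. By Lemma~\ref{l-gauss}(c) and the Efron--Stein
inequality, its logarithm has variance at most $CN$. For $\varphi\in C_c^\infty(\CC)$,
\[
\int\varphi\,d\mu_N=\frac1{\pi N}\int\partial\bar\partial\varphi(z)\log|\det(z-M)|^2\,dz ,
\]
so the left side has variance $O(1/N)$. Since $\EE\mu_N$ is tight, Assumption~\ref{amu}
holds along a subsequence.

There are at most $\min(N,n)$ non-zero eigenvalues, and $\mu(\CC^*)=\min(1,1/c)$ by
Theorem~\ref{t-dens}. Hence all but an arbitrarily small fraction of the non-zero
eigenvalues lie in a compact subset of $\CC^*$. The spacing ratio is a scale invariant
function of $\Lambda_N^i$, and it is continuous at almost every configuration of
$\Gin_\rho^!$ when $\rho>0$. Theorem~\ref{t-main}(ii) gives the result. \qed

\appendix
\section{Proof of Lemma~\ref{l-gauss}}

\begin{enumerate}
\item[(a)] Hypercontractivity gives $\|F\|_4\le3^{k/2}\|F\|_2$ \cite[Chapter~5]{Jan}. Apply
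the Cauchy--Schwarz inequality.
\item[(b)] If $F=\sum_{j\le k}F_j$ is the Wiener chaos expansion, the left side equals
$n\sum_jj\,\EE|F_j|^2$.
\item[(c)] The inequality of Carbery and Wright \cite{CW} states that
$\PP[F\le\eps\,\EE F]\le Ck\eps^{1/k}$. Markov's inequality bounds the upper tail.
\item[(d)] This is the Gaussian concentration inequality for Lipschitz functions.
\end{enumerate}

\end{document}
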